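\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
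\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title[Moduli of numerically flat bundles]{Moduli of numerically flat bundles \\ on families of reduced schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20; 14D22; 14J60}
\keywords{Numerically flat bundles, framed bundles, moduli spaces, degenerations}

\begin{abstract}
We show that the numerically flat vector bundles of given rank on the fibres of a flat projective morphism with geometrically reduced and connected fibres are parametrized by a quasi-projective scheme over the base, polarized by a canonical determinant line bundle. The fibres may be reducible, arbitrarily singular and of mixed dimension. The proof consists in framing the bundles at many points and finding weights for which all the simple ones are stable. The same argument applies to bundles that are stable on every irreducible component. We deduce the existence of fine moduli schemes of framed bundles, and show by an example that reducedness cannot be dropped.
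\end{abstract}

\maketitle

\section{Introduction}

A vector bundle on a projective scheme is numerically flat if its pullback to every smooth projective curve is semistable of degree zero. On a complex projective manifold these are the iterated extensions of unitary flat bundles \cite{DPS}, and in any characteristic they are the representations of the S-fundamental group scheme \cite{La3}. They also occur naturally on singular and reducible schemes, for instance on the special fibres of models of $p$-adic varieties \cite{DW}. One would therefore like to have moduli spaces for them not only on smooth varieties, but over the whole base of a degeneration.

For smooth families such spaces were constructed by Simpson \cite{Si}; see \cite{La2,Su} for positive and mixed characteristic. The construction rests on the Gieseker semistability of numerically flat bundles, and this breaks down on reducible fibres. There the trivial bundle may be unstable for every polarization (Section \ref{tail}), and it need not even be pure. The usual remedy is to attach weights to the irreducible components. But the components can be told apart only \'etale locally on the base, and an \'etale local construction yields only an algebraic space. The difficulty is a real one: Mumford found a family of reduced conics whose Picard space is not a scheme \cite[8.2]{BLR}.

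In this paper we prove that a quasi-projective moduli scheme nevertheless exists, in every rank and dimension, for any flat projective family with geometrically reduced and connected fibres over a Noetherian base (Theorem \ref{main}). In characteristic zero the numerically flat bundles form an open substack of the stack of all bundles, and we obtain its good moduli space (Corollary \ref{charzero}). In positive characteristic numerical flatness is not an open condition, as the family in \cite{BrM} shows, and we obtain a moduli scheme for an open neighbourhood in which the numerically flat locus is a union of fibres. The theorem also covers bundles with numerically trivial determinant and arbitrary higher Chern classes which are stable on each component. If the family has a section, the bundles framed along it have a fine quasi-projective moduli scheme (Corollary \ref{framed}), which extends Simpson's representation space across the singular fibres.

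The proof has two main points. First, the weights can be taken from the structure sheaf alone, by averaging over all orderings of the components, and this one choice makes all simple numerically flat bundles stable. Second, the same weights then serve for a bundle and for its dual. In the product of the two resulting linearizations the \'etale local choices cancel, and what is left is defined over the base.

Degenerations of moduli of bundles have been studied in depth for nodal curves \cite{Fa,Pa} and for surfaces with two smooth components \cite{GL}. Those works construct compactifications, which we do not. For general fibres, the boundedness of numerically flat bundles is due to Fulger and Langer \cite{FL}. In rank one our problem is the representability of $\Pic^\tau$ by a scheme, a possibility raised by Grothendieck after Mumford's example \cite[\S0]{Gr}. The classical results there concern integral fibres (Grothendieck), fibres whose components are geometrically irreducible (Mumford), and semistable curves (Deligne); see \cite[8.2 and 9.4]{BLR}, and \cite{Es} for reduced curves.

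Several of the tools are borrowed. The idea of evaluating sections at many points goes back to Mumford \cite{Mu}, and the embedding of sheaves into a space of quiver representations follows \'Alvarez-C\'onsul and King \cite{AK}. Bruzzo and Markushevich \cite{BM} prove quasi-projectivity for sheaves framed along a divisor by adapting the stability condition to a given bounded family, and we use this device for framings at points. The average over orderings is Shapley's \cite{Sh}. The last section contains some examples.

Throughout, $S$ is a Noetherian scheme, $f\colon X\to S$ is a flat projective morphism whose geometric fibres are reduced and connected, and $\cO(1)$ is a relatively very ample line bundle, with class $H$. The letter $k$ denotes an algebraically closed field, and $X_k$ a geometric fibre. A ``bundle'' is a locally free sheaf of finite rank, a subbundle has locally free quotient, and $P_F$ is the Hilbert polynomial of a sheaf $F$.

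\section{Numerically flat bundles}

We begin with the two classes of bundles to which our construction applies.

\begin{defin}
A bundle $E$ on a projective $k$-scheme $Y$ is numerically flat if its pullback to every smooth projective curve mapping to $Y$ is semistable of degree zero. A nonzero numerically flat bundle is simple if it has no numerically flat subbundles other than $0$ and itself.
\end{defin}

Equivalently, $E$ is numerically flat if $E$ and $E^\ast$ are nef. The quotient of a numerically flat bundle by a numerically flat subbundle is numerically flat. Hence a numerically flat bundle $E$ on $X_k$ has a filtration by subbundles with simple factors, and we write $\gr E$ for the direct sum of the factors. It will follow from the proof of Theorem \ref{main} that $\gr E$ does not depend on the filtration.

The Schur polynomials of a nef bundle are nonnegative on effective cycles \cite[Example 12.1.7]{Fu}, and $c_1^j$ is a combination with positive coefficients of all those of degree $j$. So all Chern polynomials of positive degree of a numerically flat bundle $E$ are numerically trivial. The Riemann--Roch theorem \cite[Theorem 18.3]{Fu} then gives
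\begin{equation}\label{RR}
P_{E\otimes J}=(\rk E)\,P_J\qquad\text{for every coherent sheaf } J .
\end{equation}

\begin{defin}
Assume that $X_k$ has pure dimension $d\ge1$ and is connected in codimension one. A bundle on $X_k$ is componentwise stable if its determinant is numerically trivial and its pullback to the normalization of each irreducible component is $\mu$-stable with respect to $H$. For such a bundle $E$ we set $\gr E=E$.
\end{defin}

Both classes are closed under duals. Now let $X_1,\dots,X_c$ be the irreducible components of $X_k$, and let $w=(w_1,\dots,w_c)$ be positive rational numbers with sum $1$. For a subspace $U\subset H^0(E(m))$, let $r_i(U)$ be the rank of $U\otimes\cO\to E(m)$ at the generic point of $X_i$.

\begin{defin}\label{wstable}
A bundle $E$ on $X_k$ is $(m,w)$-stable if it is $m$-regular and
$$\frac{\dim U}{h^0(E(m))}<\sum_{i=1}^c w_i\,\frac{r_i(U)}{\rk E}$$
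for every subspace $0\ne U\subsetneq H^0(E(m))$.
\end{defin}

We shall need three known results. The first is the estimate of Le Potier and Simpson, which holds uniformly in the characteristic by the work of Langer. We write $e(G)$ for the multiplicity of a pure sheaf $G$.

\begin{thm}[{\cite[Theorem 4.4.1]{HL}, \cite{La1,La2}}]\label{LP}
Fix an integer $N$ and a finite set of polynomials. There is $m_0$ with the following property. If $m\ge m_0$ and $G$ is a Gieseker semistable sheaf on $\PP^N_k$, for any $k$, whose Hilbert polynomial is in the given set, then $G$ is $m$-regular and every nonzero subsheaf $G'\subset G$ satisfies
$$h^0(G'(m))/e(G')\le P_G(m)/e(G).$$
Equality holds only if $P_{G'}/e(G')=P_G/e(G)$.
\end{thm}

The second concerns the representations $(a_j\colon V\to V_j)_{j\in I}$ of a star-shaped quiver. Fix the dimensions, and let $\theta$ be an integral linear form in dimension vectors which vanishes on the given one. A representation is $\theta$-stable if $\theta$ vanishes on it and is positive on all its proper nonzero subrepresentations. Let $\A=\prod\Hom(V,V_j)$ and $G=\GL(V)\times\prod\GL(V_j)$. Let $\chi$ be the character of $G$ given by the product of the determinants, raised to the corresponding coefficients of $\theta$.

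\begin{thm}[{\cite[\S\S2--3]{Ki}}]\label{King}
Let $G$ act on $\A\times\A^1$, through $\chi^{-1}$ on the second factor. If $a\in\A(k)$ is a direct sum of $\theta$-stable representations, then the orbit of $(a,1)$ is closed, and the orbit of $a$ is closed in the $\chi$-semistable locus. If $a$ is $\theta$-stable, its stabilizer consists of the scalars, and $a$ lies in the closure of no other orbit.
\end{thm}

The third collects the properties of Alper's adequate moduli spaces. Over $\QQ$ these are the good moduli spaces, which commute with arbitrary base change.

\begin{thm}[{\cite[4.3.1, \S5, 6.3.3, 7.2.1, \S9]{Al}}]\label{Alper}
If a product $G$ of general linear groups acts on $\Spec B$, then $[\Spec B/G]\to\Spec B^G$ is an adequate moduli space. Being an adequate moduli space is stable under flat base change and is fpqc local on the target. Moreover, if $\cX$ is of finite type over $S$ and $q\colon\cX\to M$ is an adequate moduli space, then:
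\begin{enumerate}
\item $M$ is of finite type over $S$, and $q$ is surjective and universally closed;
\item two $k$-points of $\cX$ have the same image if and only if their closures in $\cX\times_S\Spec k$ meet;
\item $q$ is universal for morphisms to locally separated algebraic spaces;
\item a stack $\cY$ affine over $\cX$ has an adequate moduli space which is affine over $M$, and which is equal to $\cY$ if $\cY$ is an algebraic space.
\end{enumerate}
\end{thm}

\section{The moduli scheme}

Let $\Bun_r$ be the stack over $S$ of bundles of rank $r$ on the fibres of $f$. On the open substack where $E$ and $E^\ast$ are $m$-regular, the sheaves $f_\ast E(m)$ and $f_\ast E^\ast(m)$ are locally free. Denoting their (locally constant) ranks by $h$ and $h'$, we set
$$\lambda_m=\big(\det f_\ast E(m)\big)^{-h'}\otimes\big(\det f_\ast E^\ast(m)\big)^{-h}.$$

\begin{thm}\label{main}
Let $\cB$ consist of all numerically flat bundles of rank $r$ on the geometric fibres of $f$, together with any bounded set of componentwise stable bundles of rank $r$. For every $m\gg0$ there are an open substack $\cU\subset\Bun_r$ of finite type over $S$ containing $\cB$, and an adequate moduli space $q\colon\cU\to M$, with the following properties.
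\begin{enumerate}
\item $M$ is a quasi-projective $S$-scheme, and a positive power of $\lambda_m$ is the pullback of an $S$-ample line bundle on $M$.
\item If $E\in\cB$ is a bundle on $X_k$, then a bundle $E'\in\cU(k)$ has the same image as $E$ in $M(k)$ if and only if $E'\in\cB$ and $\gr E'\simeq\gr E$.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section.

\subsection{One component}
We first need Gieseker semistability on an irreducible variety with arbitrary singularities, after twisting by an arbitrary sheaf of rank one.

\begin{lemma}\label{onecomp}
Let $Y$ be an integral projective $k$-scheme of dimension $d$, let $J$ be a torsion-free sheaf of rank one on $Y$, and let $E$ be a bundle of rank $r$.
\begin{enumerate}
\item If $E$ is numerically flat, then $E\otimes J$ is Gieseker semistable. Moreover, a saturated subsheaf $F\subset E$ with $P_F=(\rk F)P_{\cO_Y}$ is a numerically flat subbundle.
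\item If $d\geq 1$, $\det E$ is numerically trivial, and the pullback of $E$ to the normalization of $Y$ is $\mu$-stable, then $E\otimes J$ is Gieseker stable, and $P_{E\otimes J}-rP_J$ has degree at most $d-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $d\geq1$, and regard $J$ as a subsheaf of the function field $K$. Let $F\subset E\otimes J$ be saturated of rank $\rho$, with $0<\rho<r$, and let $W\subset E\otimes K$ be its generic fibre.

We start with a local computation. Let $\nu\colon Y'\to Y$ be finite and birational, with $Y'$ integral. Let $J'\ne 0$ be the largest $\nu_\ast\cO_{Y'}$-submodule of $J$, and put $F'=F\cap(E\otimes J')$. Let $y\in Y$ be a point such that $W$ extends to a subbundle of $\nu^\ast E$ over the semilocal ring $B=(\nu_\ast\cO_{Y'})_y$. Trivialize $E$ at $y$. After a general $k$-linear change of coordinates, this subbundle projects isomorphically onto the first $\rho$ coordinates at each closed point of $\Spec B$. So $W$ is the graph of a matrix $\varphi$ with entries in $B$, and the projection gives
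$$F_y\simeq\{v\in J_y^{\rho}:\varphi v\in J_y^{r-\rho}\},\qquad F'_y\simeq (J'_y)^{\rho}.$$
Thus we have an injection
\begin{equation}\label{local}
(F/F')_y\hookrightarrow (J/J')_y^{\rho},
\end{equation}
which is surjective only if all entries of $\varphi$ carry $J_y$ into itself.

First take for $\nu$ the normalization, and let $\widetilde F\subset\nu^\ast E$ be the saturated subsheaf with generic fibre $W$. Then \eqref{local} applies at all points of codimension one, and $F'$ agrees with $\nu_\ast(\widetilde F\otimes J')$ outside a subset of codimension at least two. Therefore
\begin{equation}\label{slope}
P_F(m)\le\rho P_J(m)+\frac{\deg\widetilde F}{(d-1)!}\,m^{d-1}+O(m^{d-2}).
\end{equation}
In case (2) we have $\deg\widetilde F<0$, and Riemann--Roch shows that $P_{E\otimes J}-rP_J$ has degree at most $d-2$. This proves (2).

In case (1), by \eqref{RR} we have to show that $P_F\le\rho P_J$. If $\deg\widetilde F<0$, then \eqref{slope} gives strict inequality, so assume $\deg\widetilde F\ge0$. Now let $\nu\colon Y'\to Y$ be the closure of the point $W$ in the Grassmann bundle of $E$. Let $T\subset\nu^\ast E$ be the tautological subbundle, and $L=\det(\nu^\ast E/T)$. The line bundle $L$ is nef and $\nu$-ample, and $L\cdot(\nu^\ast H)^{d-1}=-\deg\widetilde F\le0$. Write $\nu^\ast H=A+D$, where $A$ is an ample and $D$ an effective $\QQ$-Cartier divisor. Replacing the factors $\nu^\ast H$ by $A$ one at a time, we get
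$$0\le L\cdot A^{d-1}\le L\cdot(\nu^\ast H)^{d-1}\le0 .$$
Every integral curve in $Y'$ is a component of an effective cycle whose class is a multiple of $A^{d-1}$. Hence $L$ is numerically trivial. It follows that $\nu$ is finite and that $T$ is numerically flat.

Apply the local computation to this $\nu$. We have $F'=\nu_\ast(T\otimes J')$, so $P_{F'}=\rho P_{J'}$ by \eqref{RR}. The injection \eqref{local} now exists at every $y$, and the entries of $\varphi$ generate $B$ as an $\cO_{Y,y}$-algebra, because $Y'$ is a closed subscheme of the Grassmann bundle. At a generic point $y$ of the support of $J/J'$ the module $J_y$ is not a $B$-module, so \eqref{local} is a proper inclusion of modules of finite length. Consequently $P_F\le\rho P_J$, with equality only if $J=J'$. When $J=\cO_Y$, equality forces $\nu$ to be an isomorphism, and then $F=T$.
\end{proof}

\subsection{The weights}
Let $\pi$ be an ordering of the components $X_1,\dots,X_c$ of $X_k$. Let $J^\pi_i$ be the ideal of $X_{\pi(1)}\cup\dots\cup X_{\pi(i-1)}$ in $X_{\pi(1)}\cup\dots\cup X_{\pi(i)}$, both unions being reduced. This is a torsion-free sheaf of rank one on $X_{\pi(i)}$, and $J_1^\pi=\cO_{X_{\pi(1)}}$. Since $X_k$ is reduced, $\sum_iP_{J^\pi_i}=P_{\cO_{X_k}}$. For $\mathbf r=(r_1,\dots,r_c)$ put
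$$b_\pi(\mathbf r)=\sum_{i=1}^c r_{\pi(i)}\,P_{J^\pi_i}(m),$$
and define $w=w(X_k,m)$ by the identity of linear forms
\begin{equation}\label{weights}
P_{\cO_{X_k}}(m)\sum_{i=1}^c w_ir_i=\frac1{c!}\sum_\pi b_\pi(\mathbf r).
\end{equation}

The reduced unions of components of the geometric fibres of $f$ form a bounded family. Indeed, those of a geometric generic fibre spread out after a generically finite base change, and one concludes by Noetherian induction. In particular $c$ is bounded and only finitely many polynomials $P_{J^\pi_i}$ occur. For $m\gg0$ the $w_i$ are therefore positive, and their sum is $1$.

\begin{prop}\label{allstable}
There is $m_1$ such that, for all $m\ge m_1$ and all geometric fibres $X_k$, the following bundles are $(m,w)$-stable for $w=w(X_k,m)$: the simple numerically flat bundles of rank at most $r$, the componentwise stable members of $\cB$, and the duals of the latter.
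\end{prop}

\begin{proof}
Let $E$ run through the numerically flat bundles of rank at most $r$ on the fibres or on their components, and through the componentwise stable members of $\cB$ and their duals. By Lemma \ref{onecomp} the corresponding sheaves $E\otimes J^\pi_i$ are semistable. They have finitely many Hilbert polynomials, by \eqref{RR} in the first case and by boundedness in the second. Take $m$ so large that Theorem \ref{LP} applies to all of them. A bundle $E$ as in the statement is an iterated extension of the sheaves $E\otimes J_i^\pi$, so it is $m$-regular.

Let $0\neq U\subsetneq H^0(E(m))$, and write $r_i=r_i(U)$. Filter $U$ by the subspaces of sections vanishing on $X_{\pi(1)}\cup\dots\cup X_{\pi(i)}$. The $i$-th graded piece embeds in $H^0(F^\pi_i(m))$, where $F^\pi_i\subset E\otimes J^\pi_i$ is the saturated subsheaf of rank $r_{\pi(i)}$ whose generic fibre is spanned by $U$. Hence, for every ordering $\pi$,
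\begin{equation}\label{everyorder}
\dim U\le\sum_i h^0(F^\pi_i(m))\le\sum_i\frac{r_{\pi(i)}}{\rk E}\,P_{E\otimes J^\pi_i}(m).
\end{equation}

Assume first that $E$ is simple numerically flat. By \eqref{RR}, the right-hand side of \eqref{everyorder} is $b_\pi(\mathbf r)$, and $h^0(E(m))=(\rk E)P_{\cO_{X_k}}(m)$. Averaging over $\pi$ gives the inequality of Definition \ref{wstable} in its weak form.

Suppose that equality holds. Then it holds term by term in \eqref{everyorder}, for every $\pi$. Taking $\pi(1)=i$, we see from Theorem \ref{LP} and Lemma \ref{onecomp} that $F^\pi_1$ is a numerically flat subbundle of $E_{|X_i}$ of rank $r_i$, and that $U$ maps onto $H^0(F_1^\pi(m))$. As $F_1^\pi(m)$ is globally generated, the map $U\otimes\cO\to E(m)$ has rank $r_i$ at every point of $X_i$. Since $X_k$ is connected and reduced, this map has constant rank and its image is a subbundle $F(m)$. The bundle $F$ is numerically flat on each component, hence numerically flat, and so $F=E$. The assumed equality now says that $\dim U=h^0(E(m))$, a contradiction.

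Assume next that $E$ is componentwise stable. If all the $r_i$ are equal to the same number $\rho$, the right-hand side of \eqref{everyorder} is $\rho\,h^0(E(m))/\rk E$. The inequality is strict: for $\rho<\rk E$ because the sheaves $E\otimes J^\pi_i$ are stable, and for $\rho=\rk E$ because $U$ is a proper subspace.

If the $r_i$ are not all equal, there are components $X_i$, $X_j$ meeting in dimension $d-1$ with $r_i<r_j$. For two orderings $\pi=(i,j,\dots)$ and $\pi'=(j,i,\dots)$ with the same tail,
$$b_{\pi'}(\mathbf r)-b_\pi(\mathbf r)=(r_j-r_i)\,P_{\cO_{X_i\cap X_j}}(m),$$
where the intersection is scheme-theoretic. So the least of the numbers $b_\pi(\mathbf r)$ is smaller than their average by at least $P_{\cO_{X_i\cap X_j}}(m)/c!$. From \eqref{weights}, \eqref{everyorder} and Lemma \ref{onecomp}(2) we get
$$\dim U\le\frac{h^0(E(m))}{\rk E}\sum_t w_tr_t-\frac{P_{\cO_{X_i\cap X_j}}(m)}{c!}+O(m^{d-2}).$$
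The subtracted term has order $m^{d-1}$, and all estimates are uniform because only finitely many polynomials are involved. This gives the required inequality for $m\gg0$.
\end{proof}

\subsection{Framings at points}
From now on $m\ge m_1$ is fixed. Given $n$ points on each component $X_i$, denote the whole collection by $(x_j)_{j\in I}$, and put $\alpha_j=w_i/n$ if $x_j$ is one of the points chosen on $X_i$. An $m$-regular bundle $E$ defines a representation
$$\Phi(E)=\big(H^0(E(m))\to E(m)\otimes k(x_j)\big)_{j\in I}$$
of a star-shaped quiver. Let $\theta$ be a positive integral multiple, with integral coefficients, of the form
\begin{equation}\label{theta}
(U,(U_j))\longmapsto\sum_{j\in I}\alpha_j\frac{\dim U_j}{\rk E}-\frac{\dim U}{h^0(E(m))}.
\end{equation}

\begin{lemma}\label{points}
If $E$ is $(m,w)$-stable and $n\gg0$, then $\Phi(E)$ is $\theta$-stable for all $(x_j)$ in a dense open subset of $\prod X_i^n$.
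\end{lemma}

\begin{proof}
Put $h=h^0(E(m))$. For a subspace $U\subset H^0(E(m))$, let $\Delta_i(U)\subsetneq X_i$ be the closed subset where $U\otimes\cO\to E(m)$ has rank less than $r_i(U)$. The pairs $(U,x)$ with $x\in X_i^n$, such that at least $h^2$ coordinates of $x$ lie in $\Delta_i(U)$, form a constructible set. The Grassmannians of $H^0(E(m))$ have dimension less than $h^2$, so this set has dimension less than $n\dim X_i$. Thus for a general collection of points, and for all $U$ simultaneously, the images $U_j$ of $U$ in the fibres satisfy
$$\sum_j\alpha_j\frac{\dim U_j}{\rk E}\ge\sum_iw_i\frac{r_i(U)}{\rk E}-\frac{h^2}{n}.$$
The two sides of the inequality in Definition \ref{wstable} take finitely many values. So, for $n\gg0$, the form \eqref{theta} is positive on every subrepresentation with $0\ne U\subsetneq H^0(E(m))$. It is also positive on the nonzero subrepresentations with $U=0$, while $U=H^0(E(m))$ generates the whole representation.
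\end{proof}

Only finitely many pairs $(P_E,P_{E^\ast})$ occur in $\cB$, and we may treat them one at a time. Let $\cV\subset\Bun_r$ be the open substack where these two polynomials have given values and both $E$ and $E^\ast$ are $m$-regular. It is of finite type over $S$, and it contains $E$ and $\gr E$ for every $E\in\cB$ with the given polynomials. For a section $\sigma$ of a line bundle, a subscript $\sigma$ will denote its nonvanishing locus.

\begin{prop}\label{sections}
Let $E\in\cB$ be a point of $\cV(k)$. There are an affine \'etale neighbourhood $\Spec k\to S'\to S$ and a section $\sigma$ of a positive power of $\lambda_m$ on $\cV'=\cV\times_SS'$ such that:
\begin{enumerate}
\item $\cV'_\sigma$ is the quotient stack of an affine scheme by a product of general linear groups;
\item $\cV'_\sigma$ contains $E$ and $\gr E$, and in $\cV'_\sigma\times_{S'}\Spec k$ the point $\gr E$ is closed and lies in the closure of $E$;
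\item if $E$ is componentwise stable, its automorphisms are scalars and it lies in the closure of no other $k$-point of this fibre.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $l>0$ such that the structure sheaves of the fibres, and the kernels of the maps $H^0(F(m))\otimes\cO\to F(m)$ for $F\in\cV$, are all $l$-regular. Put $e=P_E(m+l)$.

By Proposition \ref{allstable} and Lemma \ref{points}, for $n\gg0$ and general points $x_j$ the representations $\Phi(\gr E)$ and $\Phi((\gr E)^\ast)$ are direct sums of stable ones, for the forms \eqref{theta} attached to $E$ and $E^\ast$ respectively. Here we use that, by \eqref{RR}, the forms attached to a numerically flat bundle and to its factors are proportional. Note that the numbers $\alpha_j$ are the same for $E$ and for $E^\ast$. As $X_k$ is reduced, we may also assume that
\begin{equation}\label{inj}
H^0(F(m+l))\to\bigoplus_jF(m+l)\otimes k(x_j)\quad\text{is injective}
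\end{equation}
for $F=\gr E$ and $F=(\gr E)^\ast$.

Let $s\in S$ be the image of $\Spec k$. The smooth points of $X_k$ defined over the separable closure of $k(s)$ are dense, so we may take the $x_j$ among them. They then extend to sections of $X$ over an affine \'etale neighbourhood $S'$. After shrinking $S'$, we fix trivializations of the line bundles $x_j^\ast\cO(1)$.

Let $Q$ be the $S'$-scheme parametrizing bundles $F\in\cV'$ together with a basis of $f_\ast F(m)$ and framings $x_j^\ast F\simeq\cO^r$. Then $\cV'=[Q/G]$, where $G=\GL_h\times\GL_r^I$, and evaluation gives an equivariant morphism
$$\Phi\colon Q\to\A=\prod_j\Hom(\cO_{S'}^h,\cO_{S'}^r).$$
On $\A$ consider the map
$$\mu\colon\cO^h\otimes f_\ast\cO(l)\to\bigoplus_j\cO^r,\qquad v\otimes g\mapsto\big(g(x_j)\,a_j(v)\big)_j .$$
Let $\A^\circ$ be the open subset where $\mu$ has rank at least $e$, and put $Q^\circ=\Phi^{-1}(\A^\circ)$. On $Q$ the map $\mu$ factors through a surjection onto $f_\ast F(m+l)$, which has rank $e$. So $Q^\circ$ is the locus where \eqref{inj} holds.

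We claim that $\Phi$ restricts to an immersion on $Q^\circ$. On the closed subscheme of $\A^\circ$ defined by the minors of size $e+1$, the kernel $\mathcal K$ of $\mu$ is a subbundle. Define a sheaf $F$ on the product of $X$ with this subscheme by
$$F(m)=\operatorname{coker}\big(\mathcal K\otimes\cO(-l)\to\cO^h\big).$$
By the definition of $\mathcal K$, each $a_j$ factors through $x_j^\ast F(m)$. Pass to the stratum of the flattening stratification on which $F$ has Hilbert polynomial $P_E$. Within it, pass to the open subset where $F$ belongs to $\cV'$ and the maps $\cO^h\to f_\ast F(m)$ and $x_j^\ast F(m)\to\cO^r$ are isomorphisms. We obtain a locally closed subscheme of $\A$ with a morphism to $Q^\circ$ whose composite with $\Phi$ is the inclusion. Conversely, by the choice of $l$, every family in $Q^\circ$ is recovered from its image by this construction. This proves the claim.

Let $Z\subset\A$ be the scheme-theoretic closure of $Q^\circ$. The set
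$$D=(Z\setminus Q^\circ)\cup(\A\setminus\A^\circ)$$
is closed and invariant, and $\Phi^{-1}(D)=Q\setminus Q^\circ$. The point $a=\Phi(\gr E)$ does not lie in $D$. By Theorem \ref{King} the orbit of $(a,1)$ is closed in its geometric fibre, and it is disjoint from the closed invariant set $(D\times\A^1)\cup(\A\times\{0\})$. By Theorem \ref{Alper}(1,2), some invariant function on $\A\times\A^1$ vanishes on this set but not at $(a,1)$. Taking a suitable homogeneous component in the coordinate of $\A^1$, we get a semi-invariant $\sigma_1$ on $\A$, whose weight is a positive power of $\chi$, which vanishes on $D$ but not at $a$.

Then $Q_{\sigma_1}\simeq Z_{\sigma_1}$ is affine. For some sufficiently divisible $N>0$, we may regard $\sigma_1$ as a section on $\cV'$ of the line bundle
$$\big(\det f_\ast F(m)\big)^{-N/h}\otimes\bigotimes_j\big(\det x_j^\ast F\big)^{N\alpha_j/r}.$$
Apply the same argument to the dual bundles. After taking powers so that $N$ is the same, we get a section $\sigma_2$, nonzero at $\gr E$, of
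$$\big(\det f_\ast F^\ast(m)\big)^{-N/h'}\otimes\bigotimes_j\big(\det x_j^\ast F\big)^{-N\alpha_j/r}.$$
The factors involving the points cancel, so $\sigma=\sigma_1\sigma_2$ is a section of $\lambda_m^{N/hh'}$. The scheme $Q_\sigma$ is affine, which proves (1).

Since the factors of $E$ are $m$-regular, $\Phi(E)$ is an iterated extension of their representations. So the closure of its orbit contains $a$. Assertions (2) and (3) now follow from Theorem \ref{King}, because $Q_\sigma$ is an invariant subscheme of the semistable locus of $\A$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\cA$ be the direct image on $S$ of the sheaf $\bigoplus_{t\ge0}\lambda_m^{t}$ on $\cV$. It is a quasi-coherent graded algebra whose formation commutes with flat base change. On the complement of the common zeros of its local sections of positive degree there is a natural morphism $q$ to $\Proj\cA$. Let $M\subset\Proj\cA$ be the largest open subset over which $q$ is an adequate moduli space, and put $\cU=q^{-1}(M)$.

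Let $E$, $S'$ and $\sigma$ be as in Proposition \ref{sections}. The preimage of $D_+(\sigma)\subset\Proj\cA\times_SS'$ is $\cV'_\sigma$, and $D_+(\sigma)=\Spec\Gamma(\cV'_\sigma,\cO)$. So the base change of $q$ is an adequate moduli space over $D_+(\sigma)$. This property descends along the \'etale morphism from $D_+(\sigma)$ onto its image in $\Proj\cA$. Hence $D_+(\sigma)$ maps into $M$, and $E\in\cU$.

The stack $\cU$ is of finite type over $S$, and therefore so is $M$. On a quasi-compact open subset of $\Proj\cA$, the sheaf $\cO(t)$ is invertible and $S$-ample for sufficiently divisible $t>0$, and its pullback is $\lambda_m^{t}$. This proves (1).

By Proposition \ref{sections}(2), $\gr E$ is a closed point of the geometric fibre of $q$ through $E$. By Theorem \ref{Alper}(2) it is the only one, and it lies in the closure of every $k$-point $E'$ of this fibre. If $E$ is numerically flat, so is $E'$, because semistability of the pullback to any given curve is an open condition. If $E$ is componentwise stable, then $E'\simeq E$ by Proposition \ref{sections}(3). This proves (2). \qed

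\section{Good and fine moduli spaces}

In characteristic zero the auxiliary open substack can be dispensed with.

\begin{corol}\label{charzero}
If $S$ is a $\QQ$-scheme, the numerically flat bundles form an open substack $\cN_r\subset\Bun_r$ of finite type over $S$. It has a good moduli space which is a quasi-projective $S$-scheme. The formation of this scheme commutes with base change, and its geometric points correspond to the direct sums of simple numerically flat bundles.
\end{corol}

\begin{proof}
Consider a bundle on $X\times_ST$, with $T$ of finite type over $S$, and the set of points of $T$ where it is numerically flat. This set is stable under generization, since nefness is.

To see that it is constructible we may assume $T$ integral. After a dominant generically finite base change, resolution of singularities provides a smooth projective $T$-scheme mapping onto $X\times_ST$, and numerical flatness can be tested on its fibres. There it is equivalent to $\mu$-semistability together with the vanishing of the degrees of $\ch_1$ and $\ch_2$ on each connected component \cite[Proposition 5.1]{La3}, which is an open condition. Noetherian induction gives constructibility, and hence openness.

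By Theorem \ref{main}(2), $\cN_r$ is a union of fibres of $q$. Since $q$ is closed, $\cN_r$ is the preimage of an open subscheme of $M$.
\end{proof}

Suppose further that $S$ lies over a field of characteristic zero, and that $G\subset\GL_r$ is a reductive group over that field. Reductions of structure group to $G$ are sections of an affine $X$-scheme, so the stack of $G$-bundles whose associated vector bundle is numerically flat is affine and of finite type over $\cN_r$. By Theorem \ref{Alper}(4), it too has a quasi-projective good moduli space.

We now return to an arbitrary Noetherian base. If $\xi\colon S\to X$ is a section, a framed bundle is a pair $(E,\phi)$, where $\phi$ is a trivialization of $\xi^\ast E$.

\begin{corol}\label{framed}
If $f$ has a section $\xi$, the substack $\cU$ in Theorem \ref{main} can be chosen so that the framed bundles $(E,\phi)$ with $E\in\cU$ have a fine moduli space $R$. It is a quasi-projective $S$-scheme, affine over $M$. Over $\QQ$ the same holds for the framed numerically flat bundles.
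\end{corol}

\begin{proof}
A section of a numerically flat bundle on $X_k$ that vanishes at a point vanishes on every integral curve through that point. Since $X_k$ is connected and reduced, such a section is zero. Applying this to $E^\ast\otimes E$, or using Proposition \ref{sections}(3) in the componentwise stable case, we see that an endomorphism of a member of $\cB$ is determined by its value at $\xi$.

This is an open condition on $E$. We remove from $M$ the image of the closed substack where it fails. By Theorem \ref{main}(2), no member of $\cB$ is lost. The stack $R$ of framed bundles then has trivial automorphism groups, so it is an algebraic space. It is affine and of finite type over $\cU$, and Theorem \ref{Alper}(4) applies.
\end{proof}

In rank one, numerical flatness is numerical triviality, which is an open condition over any base \cite{Kl}. The corresponding substack is a $\Gm$-gerbe over the locally separated algebraic space $\Pic^\tau_{X/S}$. By Theorem \ref{main}(2) and Theorem \ref{Alper}(3), this space is an open subscheme of $M$. Thus the case $r=1$ of the theorem says that $\Pic^\tau_{X/S}$ is a quasi-projective $S$-scheme.

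\section{Examples}

\subsection{Reducible curves}\label{tail}
Let $X_k$ be the union of a smooth curve $X_1$ of genus $g\ge2$ and a smooth rational curve $X_2$, meeting at one node. Let $d_1$ and $d_2$ be their degrees. The quotient $\cO_{X_1}$ destabilizes $\cO_{X_k}$ for every polarization, since
$$\frac{1-g}{d_1}<\frac{1-g}{d_1+d_2}.$$
By \eqref{RR}, no numerically flat bundle on $X_k$ is Gieseker semistable, so none appears in Simpson's relative moduli space for a smoothing of $X_k$. The weights \eqref{weights} are proportional to $d_1m+\frac12-g$ and $d_2m+\frac12$.

The scheme $M$ need not be proper over $S$. On a stable complex curve of genus $g$ whose components are all rational, a numerically flat bundle is trivial on the normalization. The corresponding fibre of the moduli space of Corollary \ref{charzero} is then the affine quotient of $\GL_r^g$ by simultaneous conjugation.

\subsection{A nonreduced fibre}
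We show that, already in rank one, reducedness of the fibres cannot be replaced by the condition that $f_\ast\cO_X=\cO_S$ hold universally. The argument is modelled on Mumford's example.

Let $S=\Spec\RR[[t]]$ and $S'=\Spec\C[[t]]$. Let $A$ be a complex elliptic curve with a point $\varepsilon$ of order two. Let $Y$ be the quotient of $A\times\Spec\C[[u]]$, where $u^2=t$, by the free involution $(a,u)\mapsto(a+\varepsilon,-u)$. Then $Y$ is flat and projective over $S'$. Its closed fibre is a double curve $2C$, and $H^0(\cO_{2C})=\C$. The line bundle $L=\cO_Y(C)$ is trivial on the generic fibre and has order two on $C$.

Let $X$ be the Weil restriction of $Y$ to $S$. It is flat and projective, and $f_\ast\cO_X=\cO_S$ universally. On $X\times_SS'=Y\times_{S'}\overline Y$, the pullbacks of $L$ and of its conjugate define two sections of $\Pic^\tau_{X/S}\times_SS'$. They agree at the generic point. At the closed point they are distinct and are exchanged by complex conjugation, so they lie over a single point $z$ of $\Pic^\tau_{X/S}$.

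If $z$ had an affine open neighbourhood $\Omega$, both sections would factor through the separated scheme $\Omega\times_SS'$, and so they would coincide. Therefore $\Pic^\tau_{X/S}$ is not a scheme.

\end{document}
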